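# The Traveling Tournament Problem: A $(7/4+\varepsilon)$-Approximation Based on Two Routes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Traveling Tournament Problem (TTP) asks for a double round-robin schedule of $n$ teams with minimum total travel. In TTP-$k$, no team may play more than $k$ home games or $k$ away games in a row. For TTP, the best approximation ratio has been $2.75$ since 2010, and the algorithm behind it guarantees only $2.25$ even when an optimal traveling salesman tour is given. We give a deterministic polynomial-time $(1.75+\varepsilon)$-approximation algorithm for every metric and every constant $\varepsilon>0$. For TTP-$k$ with $k$ part of the input, we improve the ratio from $5$ to $3+\varepsilon$.

The algorithm has two ingredients. The first is a schedule in which the teams travel in pairs along two closely related Hamiltonian cycles. It avoids the costly special team of the circle method. The second is a strengthening of the Christofides–Serdyukov guarantee, which pays for the difference between the two cycles.

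## 1 Introduction

The traveling tournament problem was proposed by Easton, Nemhauser and Trick [5] as a model of sports scheduling. An even number $n$ of teams play for $2(n-1)$ days. Every team has one game per day and visits every other team exactly once. The goal is to minimize the total distance traveled under the following rules.

**Traveling Tournament Problem (TTP)**

- *No-repeat*: The two games of a pair of teams are not on consecutive days.
- *Direct-traveling*: Each team starts at home, goes straight from each venue to the next, and ends at home.

TTP-$k$ has one more rule.

- *Bounded-by-$k$*: No team has more than $k$ consecutive home games or more than $k$ consecutive away games.

Thus TTP is TTP-$(n-1)$. It is also called the unconstrained TTP. As usual, distances are symmetric and satisfy the triangle inequality.

### 1.1 Related Work

TTP is NP-hard [2] and APX-hard [1], and TTP-$k$ is APX-hard for every fixed $k\ge3$ [17]. A recent survey is [13].

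Most approximation results concern short trips. For $k=2$, Thielen and Westphal [10] gave the ratio $3/2+O(1/n)$, which has since been improved. For $3\le k=o(n)$, the ratio of Yamaguchi et al. [15] is at most $5/2+O(k/n)$. Using cycle packings and sharper lower bounds, Zhao, Xiao and Xu [20] improved this work for constant $k$, reaching $139/87+\varepsilon$ for $k=3$. The ratio $13/8+\varepsilon$ is known for $k=4$ [18]. Zhao and Xiao [19] recently found a better tour for vehicle routing. Inserted into the schedule of [15], it yields the ratio $2+O(k/n)$.

Long trips are harder, because costs hidden in the term $O(k/n)$ become comparable to the optimum. For arbitrary $k$, Westphal and Noparlik [14] stated the ratio $5.875$. Zhao and Xiao [16] corrected their algorithm and obtained $5$, and $4$ when $k\ge n/2$.

For TTP, Imahori, Matsui and Miyashiro [7] obtained $2.75$ by the circle method. Their bound is the sum of three terms:

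- $3/2$ for the tour that all but one of the teams follow;
- $1$ for the games of the remaining special team;
- $1/4$ for starting and ending the season at home.

With an optimal tour, their bound becomes $2.25$.

### 1.2 Our Contributions

We remove the second of these terms entirely.

**Theorem 1.** *For every constant $\varepsilon>0$, TTP has a deterministic polynomial-time $(7/4+\varepsilon)$-approximation algorithm.*

Reordering the days of the same schedule gives a result for all $k$.

**Theorem 2.** *For every constant $\varepsilon>0$, TTP-$k$ with $k\ge2$ part of the input has a deterministic polynomial-time algorithm with approximation ratio*
$$\frac52+\min\left\{\frac kn,\frac12\right\}+\varepsilon\le 3+\varepsilon .$$
*The ratio is $5/2+\varepsilon$ when $k\ge(1/2+\varepsilon)n$.*

The idea is as follows. On any day, each venue holds zero or two teams. Hence the moves made between two consecutive days form a graph in which all degrees are even. If the visitors advance in single file along half of a tour, some other move must close this path. In the circle method, long trips by and to the special team do this.

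We instead cut the tour into *stretches* and let two teams cross together from one stretch to the next. Only the paths inside the stretches then have to be closed. We also construct a tour whose length and closing cost *together* are at most $3/2+\varepsilon$ times the length of an optimal tour.

Several tools come from earlier work. Treating the season as cyclic and averaging over its first day is due to Imahori et al. [7]. Letting one group of teams pass through another in a pipeline appears in Hoshino and Kawarabayashi [6]. Guessing the edges of an optimal tour in sparsely crossed cuts goes back to Blum et al. [3]. Its recursive use is due to Traub and Vygen [11] and Traub, Vygen and Zenklusen [12], and Section 3 adapts their method. A similar accounting of the guessed edges appears in Li [8].

### 1.3 Paper Organization

Section 2 gives notation and lower bounds. Section 3 constructs the Hamiltonian cycle. Section 4 turns it into a cyclic schedule. Section 5 proves Theorems 1 and 2, and Section 6 concludes.

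## 2 Preliminaries

Let $V$ be the set of teams and $w$ the metric on $V$. For a set $E$ of edges, $w(E)$ is its total weight. Let $\tau$ be the minimum weight of a Hamiltonian cycle, and let $\Delta=\sum_{u\in V}\sum_{v\in V}w(u,v)$. We write OPT for the optimum of the problem under consideration. Instances of bounded size can be solved by brute force, so we assume that $n$ is large in terms of $\varepsilon$.

**Lemma 3** ([7, 14]; see also [16]). *For TTP-$k$, we have $n\tau\le\mathrm{OPT}$, $\ \Delta\le\frac k2\mathrm{OPT}$, and $\Delta\le\frac{n^2}{4}\tau$.*

Put $H=n-1$. A *cyclic schedule* is a double round-robin whose days are indexed modulo $2H$. We write $u\to v$ for the game of $u$ at the home of $v$. Two different days *conflict* if some pair of teams meets on both.

Let $D(t,t')$ be the sum, over all teams, of the distance between the team's venues on days $t$ and $t'$. The function $D$ satisfies the triangle inequality. The *weight* of a cyclic schedule is $\sum_tD(t,t+1)$. Let $h(t)$ be the total distance of the teams from their homes on day $t$. Then
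$$D(t,t')\le h(t)+h(t')\qquad\text{and}\qquad\sum_th(t)=\Delta.\tag{1}$$

## 3 The Hamiltonian Cycle

This section proves the following theorem.

**Theorem 4.** *For every constant $\eta\in(0,1/2]$, we can find in polynomial time a Hamiltonian cycle $T$ and a nonempty edge set $F\subseteq T$ such that*
$$w(T)+\tfrac12w(F)\le\left(\tfrac32+\eta\right)\tau\qquad\text{and}\qquad\sum_W\operatorname{diam}(W)\le\eta\tau,$$
*where $W$ ranges over the vertex sets of the paths of $T-F$.*

### 3.1 Decomposing an Optimal Cycle

For $Q\subseteq V$ and $r\ge0$, let $N(Q,r)$ be the set of vertices within distance $r$ of $Q$. Fix a constant $d$. A set is *basic* if it or its complement has the form $Q$ or $N(Q,r)$ with $|Q|\le d$. Let $\mathcal W_d$ be the family of nonempty intersections of at most $d$ basic sets. It has $n^{O(d^2)}$ members and can be listed in polynomial time.

A *decomposition* is a binary tree with root $V$ whose nodes belong to $\mathcal W_d$, and in which each inner node is the disjoint union of its two children.

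For an edge set $E$, let $\partial_E(W)$ be the set of edges of $E$ with exactly one end in $W$. Let $Q_E(W)$ consist of the ends in $W$ of these edges, together with a fixed pair of vertices of $W$ at distance $\operatorname{diam}(W)$. Let $\mu_E(W)$ be the weight of a minimum spanning tree on $Q_E(W)$. Note that $\mu_E(W)\ge\operatorname{diam}(W)$.

**Lemma 5.** *For every $\gamma\in(0,1)$ there is a constant $d$ with the following property. Every Hamiltonian cycle $C$ has a decomposition in which $|\partial_C(W)|\le d$ for all nodes $W$, and*
$$\sum_{W\text{ leaf}}\mu_C(W)\le18\gamma\,w(C).$$

*Proof.* Let $C[W]$ be the subgraph of $C$ induced by $W$, and let $\omega(W)$ be its weight. We start with the single leaf $V$ and refine the leaves in rounds. Suppose that at the start of a round all leaves satisfy $|\partial_C(W)|\le q$, where $q\ge1$. The round has two steps.

**Step 1: grouping.** Let $W$ be a leaf, and put $\rho=\gamma\omega(W)/q$. The graph $C[W]$ has at most $q$ components. Call two components adjacent if their distance is at most $\rho$. The connected classes of this relation partition $W$ into *groups*.

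Let $U$ be a union of groups. Walk along each component of $C[U]$. Select its first vertex, and select a further vertex whenever the length walked since the last selection exceeds $\rho$. The selected set $Q$ has at most $q+q/\gamma$ vertices, and $U=W\cap N(Q,\rho)$. Hence we can split off the groups one at a time. This cuts no edge of $C$.

For each group $G$, choose a minimal set $A(G)$ of edges of weight at most $\rho$ that makes $C[G]$ connected. Over all groups of $W$, these edges weigh at most $q\rho=\gamma\omega(W)$.

**Step 2: slicing.** Let $G$ be a group, and put $Q=Q_C(G)$ and $K=(q+2)/\gamma$. An edge of $C[G]$ is *long* if its weight exceeds $\omega(G)/K$. There are at most $K$ long edges. An edge *crosses* level $r\ge0$ if exactly one of its ends lies in $N(Q,r)$. A level is *light* if at most $K$ edges of $C[G]$ cross it.

First split off the ends of the long edges as singletons, one at a time. Let $G'$ be what remains. The sets $G'\cap N(Q,r)$ with $r$ light form a chain. Split $G'$ along this chain, so that the new leaves are the differences of consecutive members.

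Every new node has at most $q+6K$ leaving edges of $C$. Let $X(G)$ be the set of edges of $C[G]$ that now join different leaves. It contains all long edges and all edges of $C[G]$ that cross a light level.

We claim that
$$\mu_C(G)\le6\gamma\,\omega(G)+6w(A(G))+6w(X(G)).\tag{2}$$
Join two vertices of $Q$ when their distance is at most $3r$, and let $\kappa(r)$ be the number of components of this graph. Kruskal's algorithm shows that $\mu_C(G)=3\int_0^\infty(\kappa(r)-1)\,dr$.

An edge $e$ crosses a set of levels of measure at most $w(e)$. So the levels that are not light or are below $\omega(G)/K$ have measure at most $2\omega(G)/K$. Since $\kappa(r)\le q+2=\gamma K$, they contribute at most $2\gamma\omega(G)$ to the integral.

Consider any other level $r$. From the connected graph $C[G]\cup A(G)$, delete the edges that cross $r$ or weigh more than $r$. All deleted edges belong to $X(G)\cup A(G)$. A remaining path between two vertices of $Q$ stays in $N(Q,r)$. For consecutive vertices on this path, the nearest vertices of $Q$ are within distance $3r$ of each other. Thus $\kappa(r)-1$ is at most the number of deleted edges. Each edge $e$ is deleted for a set of levels of measure at most $2w(e)$. This proves (2).

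An edge belongs to a set $X(G)$ in at most one round. So in one of the first $\lceil1/\gamma\rceil$ rounds we have $\sum_Gw(X(G))\le\gamma w(C)$. Stop after Step 1 of that round. Summing (2) over the groups gives the bound $18\gamma w(C)$.

Each round adds at most four basic sets to the description of a node. All sizes above are bounded in terms of $\gamma$, so a constant $d$ suffices. ∎

### 3.2 The Algorithm

Put $\lambda=5/\eta$ and $\gamma=\eta/(18(3+\lambda))$, and take $d$ from Lemma 5. A *plan* is a decomposition together with a set $E$ of edges between different leaves, such that

- $|\partial_E(W)|\le d$ for every node $W$;
- $|\partial_E(W)|$ is even for every leaf $W$;
- $(V,E)$ becomes connected when each leaf is contracted.

Let $\chi(W)$ be the weight of the closed tour of $W$ found by the Christofides–Serdyukov algorithm [4, 9]. It is at most $3/2$ times the weight of an optimal closed tour of $W$. The *value* of a plan is
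$$\tfrac32w(E)+\sum_{W\text{ leaf}}\big(\chi(W)+\lambda\mu_E(W)\big).$$

**Lemma 6.** *A plan of minimum value can be found in polynomial time.*

*Proof.* For a node $W$, consider the graph induced by $E$ on $W$, with the leaves contracted. Its components define a partition $\pi$ of $\partial_E(W)$. If $W\ne V$, every component must be incident to an edge of $\partial_E(W)$. Call $(W,\partial_E(W),\pi)$ the *state* of the node. There are polynomially many states.

In order of increasing $|W|$, we compute the cheapest partial plan for each state, counting only the leaves and edges inside $W$. The node $W$ can be a leaf if its edge set has even size and $\pi$ has at most one class.

Otherwise, we try all pairs of states whose sets partition $W$ and which agree on the edges between the two parts. We pay for these edges and merge the classes that share one of them. This determines the state of $W$. We reject the pair if some merged class has no edge leaving $W$, unless $W=V$ and it is the only class. The entry for $V$ is an optimal plan. ∎

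*Proof of Theorem 4.* We use the following standard fact: for any even set of vertices of a tree, some subset of the tree's edges has odd degree at exactly these vertices.

Apply Lemma 5 to an optimal Hamiltonian cycle $C$, and let $E$ consist of the edges of $C$ between different leaves. This is a plan. For a leaf $W$, the union of $C[W]$ and the spanning tree on $Q_E(W)$ is connected, and its odd vertices lie in $Q_E(W)$. Duplicating some tree edges makes it Eulerian. Hence $\chi(W)\le\frac32(\omega(W)+2\mu_E(W))$. The value of this plan is therefore at most
$$\tfrac32\tau+(3+\lambda)\cdot18\gamma\tau=\left(\tfrac32+\eta\right)\tau .$$

Now compute an optimal plan, and let $\mu=\sum_W\mu_E(W)$, summed over its leaves. Add the spanning trees on the sets $Q_E(W)$ to $E$. Each leaf then contains an even number of odd vertices. Duplicating tree edges gives a connected Eulerian graph of weight at most $w(E)+2\mu$. Shortcut it to a closed walk through one vertex $x_W$ of each leaf.

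Traverse the Christofides–Serdyukov tour of each leaf $W$, starting at $x_W$. From its last vertex, go directly to the next vertex of the closed walk. This gives $T$, and we let $F$ be the set of these connecting edges. Then $w(F)\le w(E)+3\mu$, and so
$$w(T)+\tfrac12w(F)\le\sum_W\chi(W)+\tfrac32w(E)+\tfrac92\mu .$$
The right side is at most the value of the plan. Finally, $\sum_W\operatorname{diam}(W)\le\mu\le2\tau/\lambda\le\eta\tau$. ∎

## 4 The Two-Route Construction

This section proves the following theorem. Properties (c) and (d) say that the schedule is nearly mirrored. They are needed only for TTP-$k$.

**Theorem 7.** *For every constant $\varepsilon>0$ and all sufficiently large even $n$, we can find in polynomial time a cyclic schedule with the following properties.*

*(a) Its weight is at most $(3/2+\varepsilon)n\tau$.*

*(b) No day $t$ conflicts with day $t+1$.*

*(c) For each team, there are at most $\varepsilon n$ days $t$ such that the team plays at home on both $t$ and $t+H$, or away on both.*

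*(d) If the integer $\delta$ is at distance more than $\varepsilon n$ from every multiple of $H$, then at most $\varepsilon n$ days $t$ conflict with day $t+\delta$.*

We use a large constant $M=4q+3$, where $q$ is an integer. We take $\eta$ small and $n$ large in terms of $M$. In this section, the constants hidden in $O(\cdot)$ are absolute. In particular, they do not depend on $M$.

### 4.1 The Construction

Take $T$ and $F$ from Theorem 4. Let $n=2m+2$ and $L=w(T)\le2\tau$. Label the teams so that
$$T=(a_0,b_0,a_1,b_1,\dots,a_m,b_m,a_0).$$
We say that $a_y$ and $b_y$ have *position* $y$. The edges $a_yb_y$ are *inner*, and the other edges of $T$ are *outer*. Shifting the labels by one vertex exchanges the two kinds. So we may assume that the inner edges of $F$ weigh at most $w(F)/2$.

The teams $z=a_m$ and $z'=b_m$ are *special*, and all others are *regular*. We group the days into $2m+1$ *slots*, indexed modulo $2m+1$. Each slot has a first day and a second day.

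**Blocks.** Let $p$ be the largest integer with $p\equiv m\pmod2$ and $(M+2)p\le m$. Then $m=Mp+2g$ for an integer $g$ with $p\le g\le2p$. Divide the positions $0,\dots,m-1$ into $M+1$ consecutive *blocks* with the following sizes, in this order:
$$\underbrace{p,\dots,p}_{q},\ p+g,\ \underbrace{p,\dots,p}_{q+1}\quad\Big|\quad\underbrace{p,\dots,p}_{q},\ g,\ \underbrace{p,\dots,p}_{q+1}.$$
The blocks before the bar are the *left* blocks, and the others are the *right* blocks. The $(q+1)$st block on each side is the *middle* block of that side.

**Stretches.** Cut $T$ at all outer edges of $F$. Also cut it at the outer edges on both sides of the first position and of the last position of every block. This divides the positions into intervals, called *stretches*. Position $m$ and the two end positions of each block are stretches by themselves. Let
$$P=\sum_{\text{stretches }[l,r]}w(a_l,b_r).$$
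Each stretch consists of inner edges of $F$ and pieces of paths of $T-F$. Each such path is cut into at most $4M+5$ pieces. The triangle inequality gives $P\le w(F)/2+(4M+5)\eta\tau$. Hence
$$L+P\le\left(\tfrac32+(4M+6)\eta\right)\tau.\tag{3}$$

**The second route.** For a stretch $[l,r]$, put $\beta_l=b_r$, and put $\beta_y=b_{y-1}$ for $l<y\le r$. Let
$$T'=(\beta_0,a_0,\beta_1,a_1,\dots,\beta_m,a_m,\beta_0).$$
Thus $T'$ visits the last team of each stretch first. It is a shortcut of the walk that follows $T$ and, on reaching each $a_l$, goes to $b_r$ and back. So
$$w(T')\le L+2P.\tag{4}$$

**Rows and columns.** *Column* $y$, for $0\le y\le m$, is a pair of hosts. It consists of $a_y,\beta_y$ on first days and of $a_y,b_y$ on second days.

*Row* $x$, for $0\le x<m$, is a pair of travelers $a'_x,b'_x$. We put $a'_x=a_x$ and $b'_x=b_x$, except for one exchange in each block $[c,c+s-1]$:
$$a'_c=b_{c+s-1},\qquad b'_{c+s-1}=a_c .$$
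The two exchanged teams are the *end teams* of the block. Its other teams are *ordinary*. The special teams have a column but no row.

**External games.** Row $x$ visits every column $y$ outside its own block. It does so in slot $x+y$ if $y>x$, and in slot $x+y+m+1$ if $y<x$. The games are
$$\text{first day: }\ a'_x\to a_y,\ \ b'_x\to\beta_y;\qquad\text{second day: }\ a'_x\to b_y,\ \ b'_x\to a_y.\tag{5}$$
So $a'_x$ follows $T$ and $b'_x$ follows $T'$. Each of them visits every team outside its block exactly once, in one uninterrupted trip.

Fix a block $[c,c+s-1]$, and put $e_1=2c$ and $e_2=2c+m+1$. For $0\le i<s$, the rule above gives the following.

- Row $c+i$ travels exactly in the slots from $e_1+s+i$ to $e_2+i-1$.
- Column $c+i$ hosts exactly in the slots from $e_2+s+i$ to $e_1+i-1$, read cyclically.

Teams of the block are therefore free only during two *events*. These are the slot intervals $[e,e+2s-2]$ for $e=e_1$ and $e=e_2$. In the first event, we call the columns *entering* and the rows *leaving*. In the second event, the rows are entering and the columns are leaving.

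Number the positions of the block from $0$ to $s-1$. On each day of slot $e+j$, the free teams of the block are exactly

- the teams of the entering pairs $0,\dots,j$, if $j\le s-1$;
- the teams of the leaving pairs $j-s+1,\dots,s-1$, if $j\ge s-1$.

In slot $e+s-1$ the whole block is free. The first events of different blocks are disjoint, and so are the second events.

**Visits of the special teams.** The pair $z,z'$ visits each block during one of its events, in one of two ways.

- In an *early* visit, it visits entering pair $j$ in slot $e+j$, for $0\le j<s$.
- In a *late* visit, it visits leaving pair $j$ in slot $e+s-1+j$, for $0\le j<s$.

At a column, $z$ and $z'$ play like $a'_x$ and $b'_x$ in (5). At a row $x$, team $z$ visits $a'_x$ and then $b'_x$, and $z'$ visits them in the opposite order. In both cases, each special team visits each team of the block once.

Every left block gets an early visit in its first event. Every right block gets an early visit in its second event, except that the visit to the middle right block is late.

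**Internal games.** Fix a block, with positions numbered $0,\dots,s-1$. After the visit of the special teams, the following free slots remain:

- one slot for each proper nonempty prefix and each proper nonempty suffix of the columns;
- one slot for each such prefix and suffix of the rows;
- one *full* slot, in which the whole block is free.

The column prefixes and row suffixes lie in the first event. The row prefixes and column suffixes lie in the second.

Consider two lists $A_0,\dots,A_{s-1}$ and $B_0,\dots,B_{s-1}$. Let $[l,r]$ be a prefix or suffix of $[0,s-1]$, and put $S=l+r$. We define perfect matchings on the teams with index in $[l,r]$.

- The *cross matching* pairs $A_i$ with $B_{S-i}$.
- The *parallel matching* of a proper prefix pairs $A_i$ with $A_j$ for distinct $i,j\ge1$ with $i+j=S+1$. It pairs $B_i$ with $B_j$ for distinct $i,j$ with $i+j=S$. The *leftover* team, which is $A_{(S+1)/2}$ or $B_{S/2}$, is paired with $A_0$.
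- The *parallel matching* of a proper suffix pairs $A_i$ with $A_j$ for distinct $i,j$ with $i+j=S$. It pairs $B_i$ with $B_j$ for distinct $i,j\le s-2$ with $i+j=S-1$. The leftover team, which is $A_{S/2}$ or $B_{(S-1)/2}$, is paired with $B_{s-1}$.

The slot of a proper prefix or suffix is filled as follows.

| | First day | Second day |
|---|---|---|
| Column games | cross matching of $(a,\beta)$ | parallel matching of $(a,b)$ |
| Row games | cross matching of $(a',b')$ | parallel matching of $(a',b')$ |

In the full slot we play the column cross matching and the row cross matching of $[0,s-1]$, with the entering type first. Thus each event *switches* exactly once between column games and row games.

**Lemma 8.** *Any two teams of a block meet exactly twice. Two ordinary teams meet in one column game and one row game.*

*Proof.* For either type, $S$ takes every value in $[0,2s-2]$ once among the cross matchings. So these matchings contain every pair $A_iB_j$ once.

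Among the parallel matchings, the index sum for the $A$-list takes every value in $[1,2s-2]$ once. The index sum for the $B$-list takes every value in $[0,2s-3]$ once. So two ordinary teams of the same list meet once in each type, and every ordinary team is leftover once in each type. This proves the claim for ordinary teams.

Call an ordinary team *low* if it is leftover in a prefix, and *high* otherwise. This does not depend on the type. The opponents of the end teams are as follows.

| | Column cross | Row cross | Column parallel | Row parallel |
|---|---|---|---|---|
| $a_0=b'_{s-1}$ | all $b_i$ | all $a'_i$ | low teams | high teams |
| $b_{s-1}=a'_0$ | all $a_i$ | all $b'_i$ | high teams | low teams |

Each end team meets each ordinary team once in a cross matching and once in a parallel matching. The two end teams meet once in each type of cross matching. ∎

For two ordinary teams, the column game is played at the home of the team that comes later in $T$, and the row game at the home of the other. For a pair containing an end team, we assign the two venues to its two games arbitrarily.

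**One exchange of games.** All games have now been placed, and every regular team plays once a day. It remains to check the special teams. They host the rows in slots $m,\dots,2m-1$.

The right blocks begin at position $(2q+2)p+g$, and $e_2\equiv2c-m\pmod{2m+1}$. Put $\theta=(2q+1)p+g-1$ and $\theta'=\theta+g+1$. The visits of $z,z'$ occupy the following slots.

| Blocks | Left side | Right side |
|---|---|---|
| before the middle, $0\le j<q$ | $p$ slots from $2jp$ | $p$ slots from $(2j+1)p$ |
| middle | $2qp,\dots,\theta$ | $\theta,\dots,\theta+g-1$ |
| after the middle, $0\le j\le q$ | $p$ slots from $\theta'+(2j+1)p$ | $p$ slots from $\theta'+2jp$ |

We have $\theta'+(2q+2)p=m$. So the special teams are used exactly once in every slot, except that they are used twice in slot $\theta$ and are idle in slots $\theta+g$ and $2m$. We place the two games between $z$ and $z'$ in slot $\theta+g$.

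In slot $\theta$, the special teams are due at the columns $y=(q+1)p+g-1$ and $x=(3q+2)p+g$. Both are end positions of blocks, so $\beta_y=b_y$ and $\beta_x=b_x$. Moreover, $x+y=m-1$, so row $x$ visits column $y$ in slot $2m$. We rearrange the twelve games of these three visits as follows.

| Slot | Day | Games |
|---|---|---|
| $\theta$ | first | $z\to a_x,\quad z'\to a_y,\quad b_x\to b_y$ |
| $\theta$ | second | $z'\to a_x,\quad z\to b_y,\quad b_x\to a_y$ |
| $2m$ | first | $a'_x\to a_y,\quad z'\to b_y,\quad z\to b_x$ |
| $2m$ | second | $a'_x\to b_y,\quad z\to a_y,\quad z'\to b_x$ |

Here we used $b'_x=b_x$. Each regular team is occupied on the same days as before, and now $z$ and $z'$ also play once a day. We have obtained a cyclic schedule.

### 4.2 Analyzing the Quality of the Construction

For a block $U=[c,c+s-1]$, let $\ell_U$ be the weight of the part of $T$ through the positions $c-1,\dots,c+s$, taken modulo $m+1$. Then $\sum_U\ell_U=O(L)$. A *transition* is a pair of consecutive days.

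**Lemma 9.** *The cyclic schedule has weight at most $n(L+P)+O((p+M)L)$. Each transition costs $O(L)$, plus $O(p\ell_U)$ for each block $U$ that switches in this transition.*

*Proof.* The exchange of games affects $O(1)$ moves, each of cost at most $L$. We ignore it below. A move between two home games costs nothing. We divide the remaining moves into three cases.

**Case 1: moves of a regular team between two external away games.** Each team $a'_x$ uses each edge of $T$ at most once, and each team $b'_x$ uses each edge of $T'$ at most once. By (4), the total is at most $m(2L+2P)\le n(L+P)$. Within one transition, no two rows use the same edge of the same route. Since $P\le L$, these moves cost at most $4L$ per transition.

**Case 2: moves of the special teams.** During its visit to a block, a special team follows $T$ or $T'$, or visits the positions in order with the two teams of each position reversed. It deviates from this only at the two end teams. Each visit therefore costs $O(L)$, including the moves to and from the block. The total is $O(ML)$, and each single move costs at most $L$.

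**Case 3: all other moves of the teams of a block $U$.** These occur during an event of $U$ or at its boundary. Both venues have positions in $[c-1,c+s]$, because $c-1$ and $c+s$ are stretches by themselves. So each move costs at most $\ell_U$, and a switch costs $O(p\ell_U)$.

We show that every other transition costs $O(\ell_U)$. The set of teams playing internal games changes by $O(1)$ teams from one day to the next. For columns, this holds because at most one stretch straddles the boundary of a prefix or suffix. Also, only $O(1)$ teams start or finish a trip, are end teams, or meet an end team. The moves of all these teams cost $O(\ell_U)$ in total.

Each remaining team $u$ is ordinary and meets ordinary opponents $v,v'$ in two games of the same type. Its venue is the later of itself and its opponent on both days, or the earlier on both days. In either case, its move costs at most the weight of the path of $T$ between $v$ and $v'$ inside the block.

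The value of $S$ changes by at most one in the transition. If $u$ has local position $i$, then $v$ and $v'$ have local positions $S-i+O(1)$. The only exceptions come from a column cross matching, which contains at most one game between $b_r$ and $a_{S-l}$ for each stretch $[l,r]$:

- for $u=b_r$, the path lies within $O(1)$ positions of $[S-r,S-l]$;
- for $u=a_{S-l}$, the path lies within $O(1)$ positions of $[l,r]$.

The stretches are disjoint, so each edge of $T$ lies on $O(1)$ of all these paths. Their total weight is $O(\ell_U)$, as claimed.

An event has $O(p)$ transitions and one switch. Summing over the blocks, Case 3 contributes $O(pL)$. ∎

### 4.3 The No-Repeat Constraint

A few pairs of consecutive days conflict. We now separate them.

**Lemma 10.** *By moving $O(M)$ days, each by $O(1)$ places, we can ensure that no two consecutive days conflict. The weight increases by $O((p+M)L)$.*

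*Proof.* Call a pair of teams *exceptional* if it contains a special team, if it lies inside a block and contains an end team, or if one of its games took part in the exchange. At most two events are in progress at any time. So only $O(1)$ exceptional pairs meet on any day.

Consider a pair that is not exceptional. If its teams lie in different blocks, its games are $H+O(p)$ days apart. The same holds for two ordinary teams of the same list in one block. Indeed, their column game and row game have the same value of $S$, and hence lie in different events. Since $M$ is large, we obtain:

$(*)$ If a pair that is not exceptional meets twice within $n/2$ days, then it meets in a column cross matching and a row cross matching of the same event.

Call day $t$ *bad* if it conflicts with day $t+1$ or day $t+2$. We claim that any $p$ consecutive days contain $O(1)$ bad days. Such an interval meets $O(1)$ events, and a bad day can arise only in the following ways.

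- A pair inside a block has one column game and one row game. The bad day is then within $O(1)$ days of a switch.
- An end team and an ordinary team at local position $i$ meet in a cross matching and a parallel matching of the same type and event. The parallel game has $S=2i+O(1)$. If it lies in a prefix, the end team has index $0$, and the cross game has $S\le i+1$. If it lies in a suffix, the end team has index $s-1$, and the cross game has $S=i+s-1$. In both cases, the games can be at most two days apart only within $O(1)$ days of an end of the event.
- A special team meets a regular team twice. The special teams host regular teams only in slots $m,\dots,2m-1$ and visit them only in the other slots. This gives $O(1)$ bad days.
- The pair is $\{z,z'\}$, or one of its games took part in the exchange. This also gives $O(1)$ bad days.

This proves the claim. In particular, there are $O(M)$ bad days in total.

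For each day $t$ that conflicts with $t+1$, choose a day $t'$ within distance $O(1)$ of $t$ such that

1. no cross matching is played on day $t'$;
2. $t'$ conflicts with neither $t$ nor $t+1$;
3. $t'$ is at distance at least three from all bad days and all previously chosen days.

To see that $t'$ exists, consider the second days among the $p$ days around $t$. Condition 1 excludes only those in full slots, of which there are $O(1)$. Given condition 1, by $(*)$, a conflict with $t$ or $t+1$ must come from one of the $O(1)$ exceptional pairs that meet on these two days. So condition 2 excludes $O(1)$ days. By the claim, condition 3 does too. Hence one of the $O(1)$ nearest second days is suitable.

Move each $t'$ between $t$ and $t+1$. Since $t'-1$ is not bad, the new neighbors $t'-1$ and $t'+1$ do not conflict. So no consecutive days conflict any more.

There are $O(M)$ new transitions. By the triangle inequality, each costs at most the sum of $O(1)$ nearby old transitions. By the claim, each old transition is charged $O(1)$ times. Lemma 9 bounds the increase by $O(ML)+\sum_UO(p\ell_U)$. ∎

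*Proof of Theorem 7.* Lemma 10 gives (b). By (3) and Lemmas 9 and 10, the weight is at most
$$\left(\tfrac32+(4M+6)\eta\right)n\tau+O\big((n/M+M)\tau\big).$$
This gives (a) if we first choose $M$ large, then $\eta$ small, and then $n$ large.

The exchange and Lemma 10 change only $O(M)$ days of the schedule. Since $p\le n/M$, it suffices to prove (c) and (d) with $O(p)$ in place of $\varepsilon n$, ignoring these changes.

A regular team is away between its first and second events, and at home between its second and first events. The events last $O(p)$ days and start $H+1$ days apart. A special team is at home in slots $m,\dots,2m-1$ and away on all but $O(1)$ other days. This gives (c).

The two games of two regular teams are separated by a multiple of $H$, up to $O(p)$ days. So these pairs do not matter for (d). A special team meets a regular team of position $x$ in slot $x+m+O(p)$, and also in slot $2x+O(p)$ or $2x-m+O(p)$. Modulo $H$, these games are $\pm2x+O(p)$ days apart. For a given $\delta$, only $O(p)$ positions $x$ are possible. This gives (d). ∎

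## 5 The Approximation Ratios

### 5.1 TTP

*Proof of Theorem 1.* Take the cyclic schedule of Theorem 7, and let the season run from day $t$ to day $t-1$. By (b), this is feasible. Its cost is at most the weight of the cyclic schedule plus $h(t)+h(t-1)$. By (1), the average of $h(t)+h(t-1)$ over all $t$ is $\Delta/H$. By Lemma 3, the best $t$ gives a cost of at most
$$\left(\frac32+\varepsilon\right)n\tau+\frac{\Delta}{n-1}\le\left(\frac74+\varepsilon+\frac1{4(n-1)}\right)\mathrm{OPT}.$$
Rescaling $\varepsilon$ completes the proof. ∎

The bound $n\tau\le\mathrm{OPT}$ does not use the no-repeat constraint. So Theorem 1 also holds when this constraint is dropped, as in [7].

### 5.2 TTP-$k$

*Proof of Theorem 2.* The algorithm of [15] has ratio at most $5/2+O(k/n)$ for $k\ge3$ when $k/n$ is small. The algorithm of [10] has ratio $3/2+O(1/n)$ for $k=2$. So there is a constant $\xi>0$, depending on $\varepsilon$, such that these algorithms suffice when $k\le\xi n$. Assume that $\xi n<k<n$.

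Let $J=\lceil(1+\varepsilon)n/k\rceil$, which is bounded by a constant. Apply Theorem 7 with a constant $\varepsilon'$ that is small in terms of $\varepsilon$ and $\xi$. Put $\sigma=\lceil2\varepsilon'n\rceil$. Divide $\{0,\dots,H-1\}$ into consecutive intervals
$$R_1,X_1,Y_1,\ R_2,X_2,Y_2,\ \dots,\ R_{J-1},X_{J-1},Y_{J-1},\ R_J,X_J,$$
where $|X_i|=|Y_i|=\sigma$ and $1\le|R_i|\le H/J$.

Choose a shift $r$ uniformly modulo $2H$. For an interval $I$, let $I^+$ be the sequence of days $r+I$, and let $I^-$ be the sequence $r+H+I$. We first play the days
$$R_1^+X_1^+X_1^-\ \ R_2^-X_2^-X_2^+\ \ R_3^+\ \cdots\ R_J^{\pm}X_J^{\pm}X_J^{\mp}.$$
We then play the following days in reverse order:
$$R_1^-Y_1^-Y_1^+\ \ R_2^+Y_2^+Y_2^-\ \ R_3^-\ \cdots\ R_J^{\mp}.$$
Every day of the cyclic schedule is played once.

**Bounded-by-$k$.** Between two successive $R$-sequences, we play both signs of an interval of length $\sigma>\varepsilon'n$. By (c), every team has a home game and an away game among these $2\sigma$ days. So a run of home games or away games has length at most
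$$H/J+4\sigma\le k/(1+\varepsilon)+4\sigma\le k.$$

**No-repeat.** Consecutive days of the new schedule are adjacent in the cyclic schedule, with two kinds of exceptions. There are $2J-1$ *short jumps*, by $\sigma$ or $\sigma+1$ days. There are also $2J-1$ *long jumps*, by $H-\sigma+1$ days. Property (d) applies to every jump. Together with (b), it shows that the no-repeat constraint fails with probability at most $4J\varepsilon'n/(2H)\le3J\varepsilon'$.

**Cost.** Let $\Omega\le(3/2+\varepsilon')n\tau$ be the weight of the cyclic schedule. The transitions between adjacent days cost at most $\Omega$ in total. By the triangle inequality, a short jump has expected cost at most $(\sigma+1)\Omega/(2H)$. By (1), a long jump has expected cost at most $\Delta/H$. The start and the end of the season together also have expected cost $\Delta/H$. The expected total is at most
$$\big(1+O(J\varepsilon')\big)\Omega+2J\Delta/H.$$

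Conditioning on feasibility multiplies this bound by at most $1/(1-3J\varepsilon')$. We try all $2H$ shifts and return the best feasible schedule. By Lemma 3,
$$\frac{2J\Delta}{n}\le J\min\left\{\frac kn,\frac12\right\}\mathrm{OPT}\le\left(1+\varepsilon+\min\left\{\frac kn,\frac12\right\}\right)\mathrm{OPT}.$$
The ratio is therefore $5/2+\min\{k/n,1/2\}+O(\varepsilon)$. If $k\ge(1/2+\varepsilon)n$, then $J=2$ and $2J\Delta/n\le\mathrm{OPT}$, so the ratio is $5/2+O(\varepsilon)$. Rescaling $\varepsilon$ completes the proof. ∎

## 6 Conclusion

We have improved the approximation ratio of TTP from $2.75$ to $1.75+\varepsilon$, and the ratio of TTP-$k$ over all $k$ from $5$ to $3+\varepsilon$. For a cyclic season, Theorem 7 matches the Christofides–Serdyukov ratio up to $\varepsilon$. The remaining $1/4$ in Theorem 1 comes only from starting and ending at home. We do not know whether it can be removed, which would give the ratio $3/2+\varepsilon$ for TTP.

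Our results do not improve the known ratios for small $k$. The exponent of the running time grows quickly with $1/\varepsilon$, because of the dynamic program in Section 3. A faster way to find a cycle and stretches satisfying (3) would be of interest.
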